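# Elliptic curves with nearly maximal rank over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the largest Mordell–Weil rank of an elliptic curve over $\mathbb F_q(t)$ with conductor of degree at most $N$ is
$$\frac{N}{2\log_qN}+O\!\left(\frac{N}{(\log N)^{2-\epsilon}}\right).$$
For every large $N$, the lower bound comes from a nonisotrivial curve satisfying the conjecture of Birch and Swinnerton-Dyer. Ulmer obtained the main term along a lacunary sequence of $N$.

We also give explicit curves over $\mathbb F_p(t)$ which satisfy that conjecture, descend to no proper subfield, and have asymptotically at least $5/6$ of the maximal rank. For $p=2$ their rank is asymptotically maximal.

## 1. Introduction

**1.1.** Fix a finite field $\mathbb F_q$ of characteristic $p$. For an elliptic curve $E$ over $\mathbb F_q(t)$, let $N(E)$ be the degree of its conductor. Let $R_q(N)$ be the largest rank of $E(\mathbb F_q(t))$ among curves with $N(E)\le N$. How does $R_q(N)$ grow? Brumer [Bru92, Prop. 6.9] proved that
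$$R_q(N)\le \frac{N}{2\log_qN}+O\!\left(\frac{N}{(\log N)^2}\right).\tag{1.1.1}$$
Here and below, constants may depend on $q$.

**1.2.** Tate and Shafarevitch [TS67] obtained unbounded ranks with isotrivial curves. Ulmer [Ulm02] obtained them with the nonisotrivial curves
$$E_d:\quad y^2+xy=x^3-t^d,$$
for which he also proved the conjecture of Birch and Swinnerton-Dyer (BSD). When $d=q^n+1$, the conductor has degree about $q^n$ and the rank is about $q^n/2n$. Thus the ratio of $R_q(N)$ to $N/(2\log_qN)$ has upper limit $1$. These conductors are far apart, and for the lower limit they give only $1/q$.

Further families of unbounded rank appear in [Ulm07], [Ber08], [Ulm14], [PU16] and [Gri18]. The average and typical rank of $E_d$ are studied in [PS10]. We know of no earlier asymptotic formula for $R_q(N)$.

**1.3.** The curves of large rank in these papers are also special in a second way: they are pulled back from proper subfields, as $E_d$ is from $\mathbb F_q(t^d)$. This cannot happen over $\mathbb Q$. Call an elliptic curve over a field $K$ *primitive* if it is not the base change of a curve over a proper subfield of $K$. To reconcile their boundedness heuristic with the function field examples, Park, Poonen, Voight and Wood restrict it to primitive curves, whose ranks might then be bounded (see [PPVW19, §12] and [Poo18, §4.1]).

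Our two theorems show that ranks close to Brumer's bound require neither special conductor ranges nor subfields.

**Theorem 1.4.** *There is a constant $C=C(q)$ such that for every sufficiently large $N$ there is a nonisotrivial elliptic curve $E$ over $\mathbb F_q(t)$ which satisfies BSD, has $N(E)\le N$, and has rank at least*
$$\frac{N}{2\log_qN}-\frac{N}{(\log N)^2}\exp\!\left(C\sqrt{\log\log N}\,\log\log\log N\right).$$
*Consequently, for every $\epsilon>0$,*
$$R_q(N)=\frac{N}{2\log_qN}+O_\epsilon\!\left(\frac{N}{(\log N)^{2-\epsilon}}\right).$$

**Theorem 1.5.** *Let $Q=p^n$, where $n\ge2$ is even if $p$ is odd and is a power of $2$ if $p=2$. For $p=2$ let $E$ be the curve*
$$y^2+xy=x^3+tx^2+(t+t^2+t^4+\cdots+t^{Q/2}).$$
*For odd $p$ put $m=(Q+1)/2$ and let $E$ be the curve*
$$\tau y^2=x(x-a-2h)(x-a+2h),\qquad
(\tau,a,h)=\begin{cases}(1,\ 1-t-t^Q,\ t^m)&p=3,\\ (3t,\ 2t^m+1,\ (t-1)^m)&p\ge5.\end{cases}$$
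*Then $E$ is nonisotrivial and primitive over $\mathbb F_p(t)$, and it satisfies BSD. Its conductor and rank are as follows.*

| | $N(E)$ | lower bound for the rank of $E(\mathbb F_p(t))$ |
|---|---|---|
| $p=2$ | $Q/2+4$ | $(Q-1-2\sqrt Q)/(4n)$ |
| $p=3$ | $2Q+3$ | $5Q/(6n)-1$ |
| $p\ge5$ | $Q+4$ | $(5Q-1)/(12n)-1$ |

*As $n\to\infty$, the rank is at least $(5/6-o(1))R_p(N(E))$ for odd $p$, and it is asymptotic to $R_2(N(E))$ for $p=2$.*

**1.6. Remarks.**

1. By Theorem 1.4, the least conductor degree of a curve of rank at least $r$ is asymptotic to $2r\log_qr$.
2. Proposition 7.2 gives the $L$-functions, and hence the exact ranks, of the curves in Theorem 1.5. Over $\overline{\mathbb F}_p(t)$ they have rank $N(E)-4$, the largest their conductor allows.
3. We do not remove the exponential factor in Theorem 1.4, nor the constant $5/6$ in Theorem 1.5. See Section 9.

**1.7.** For Theorem 1.4 we use Ulmer's rank formula, which applies to every divisor $d$ of $q^n+1$. The work, done in Sections 2 and 3, is to find such a $d$ very close to a given $N$, with $n$ barely larger than $\log_qN$. We adjust $d$ by exchanging cyclotomic factors of equal degree, whose ratios are close to $1$ at a controlled scale.

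Theorem 1.5 is proved independently in Sections 4–8. After an inseparable substitution, the elliptic surface acquires a pencil of rational curves. This proves BSD and makes the character sums for the $L$-function elementary.

**1.8.** Several ideas come from earlier work. The subset-sum argument of Section 2 is modeled on the theory of practical numbers (see [Tho12]), and estimates like Lemma 2.2 appear in [PRS22]. The fact that $(u-\alpha)(u^Q-\alpha^Q)$ is a square underlies Ulmer's points on the Legendre curve [Ulm14]. Inseparable parametrizations of supersingular surfaces go back to Zariski and Shioda [Shi74]. Our curve for $p=2$ is a quadratic twist of a curve in an Artin–Schreier tower of the kind studied in [PU16].

## 2. Divisors of $q^L+1$

**2.1.** For odd $L$ we have $q^L+1=\prod_{e\mid L}\Phi_{2e}(q)$, where $\Phi_k$ is the $k$th cyclotomic polynomial. For odd $e$, put $w(e)=\log_q\Phi_{2e}(q)$. Möbius inversion gives
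$$w(e)=\phi(e)+\theta(e),\qquad \theta(e)=\sum_{k\mid e}\mu(e/k)\log_q(1+q^{-k}).$$
Let $\operatorname{rad}e$ be the product of the primes dividing $e$, and put $\kappa(e)=e/\operatorname{rad}e$.

**Lemma 2.2.** *The sign of $\theta(e)$ is $\mu(\operatorname{rad}e)$, and*
$$\tfrac13q^{-\kappa(e)}\le|\theta(e)|\log q\le\tfrac43q^{-\kappa(e)}.$$
*In particular $|\theta(e)|<1$.*

*Proof.* With $v=q^{-\kappa(e)}\le1/2$, we have
$$\mu(\operatorname{rad}e)\,\theta(e)\log q=\sum_{s\mid\operatorname{rad}e}\mu(s)\log(1+v^s).$$
The term $s=1$ lies between $2v/3$ and $v$. The other terms have total absolute value at most $v^3+v^5+\cdots\le v/3$. ∎

**2.3.** Call a finite sequence of positive numbers *$\delta$-complete* if each term is at most $\delta$ plus the sum of the earlier terms. If the total is $S$, then the intervals $[s,s+\delta]$, with $s$ running over the sums of subsequences, cover $[0,S+\delta]$. This follows by induction on the length of the sequence.

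For large $z$, let $L_1=L_1(z)$ be the cube of the least common multiple of the integers up to $z$ that are prime to $2730=2\cdot3\cdot5\cdot7\cdot13$. Then $L_1=\exp(O(z))$. The number $\omega$ of primes dividing $L_1$ is asymptotic to $z/\log z$.

**Proposition 2.4.** *There is a constant $c>0$ such that the following holds for large $z$. Let $L=GL'$, where*

- *$G=3^\alpha5^\beta\le z^4$ with $\alpha,\beta\ge1$, and*
- *$L'=91L_1$, or $L'=91\ell L_1$ for a prime $\ell$ with $z<\ell\le z^2$.*

*Then for every $\xi\in[L/10,9L/10]$ there is a divisor $D$ of $q^L+1$ with*
$$|\log_qD-\xi|\le\delta:=\exp(-cz^2/\log^2z).$$

*Proof.* We construct a $\delta$-complete sequence in two parts.

*Small terms.* For $r\mid L_1$ put $v(r)=|w(13r)-w(21r)|$. The integers $13r$ and $21r$ have the same value of $\phi$ and the same value of $\kappa$, namely $\kappa(r)$. Their radicals have opposite values of $\mu$. Hence Lemma 2.2 gives
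$$c_1q^{-\kappa(r)}\le v(r)\le4c_1q^{-\kappa(r)},\qquad c_1=\frac{2}{3\log q}.$$

Fix $\eta>0$ with $q^{5460\eta}\le2^{1/4}$, and consider the positive integers $i\le\eta\omega$ with $i\equiv1\pmod{2730}$. To each such $i$ attach the block of numbers $v(r)$ with $r=i^2s$, where $\operatorname{rad}i\mid s\mid\operatorname{rad}L_1$. These $r$ divide $L_1$ and have $\kappa(r)=i^2$. Since $i$ has $O(\log z)$ prime factors, the block has at least $2^{\omega/2}$ terms. List the blocks in order of decreasing $i$.

The first block has $i\ge\eta\omega/2$, so its terms are at most $\delta$ if $c$ is small enough. Any other block $i$ is preceded by the block $i'=i+2730$, and $i'^2-i^2\le5460\eta\omega$. The sum of the block $i'$ is therefore at least
$$2^{\omega/2}c_1q^{-i'^2}\ge2^{\omega/4}c_1q^{-i^2}\ge4c_1q^{-i^2}.$$
So the sequence is $\delta$-complete. Its last block has $i=1$, so its sum is at least $2^{\omega/2}c_1/q$. This exceeds any fixed power of $z$.

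*Large terms.* Order the divisors $e$ of $L'$ by comparing exponents at the largest prime where they differ. Append the numbers $w(Ge)$ in this order. Since $\phi(G)\ge8$,
$$\tfrac78\phi(G)\phi(e)\le w(Ge)\le\tfrac98\phi(G)\phi(e).\tag{2.4.1}$$
For a prime $\pi$, let $L'_\pi$ and $e_\pi$ be the parts of $L'$ and $e$ supported on primes smaller than $\pi$. Sorting the predecessors $e'$ of $e$ by the largest prime where they differ from $e$, we get
$$\frac1{\phi(e)}\sum_{e'\text{ before }e}\phi(e')=\sum_{\pi\mid e}\frac{L'_\pi}{(\pi-1)\phi(e_\pi)}.\tag{2.4.2}$$
The term indexed by $\pi$ is at least $1/\pi$.

Now let $\pi$ be the largest prime factor of $e$. If $L'_\pi/e_\pi\ge2\pi$, its term is at least $2$. Otherwise $e$ is divisible by every prime in $[7,\sqrt\pi]$ except those dividing the integer $L'_\pi/e_\pi<2\pi$. By Mertens' estimate, (2.4.2) is then at least $\log\log\pi-O(\log\log\log\pi)$.

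Thus (2.4.2) is at least $2$ whenever $\pi$ exceeds an absolute constant $\pi_0$. In that case (2.4.1) shows that $w(Ge)$ is at most the sum of the earlier large terms. If $e$ has no prime factor above $\pi_0$, then $e\le z^{3\pi_0}$, and $w(Ge)$ is at most the sum of the small terms. The whole sequence is therefore $\delta$-complete. Since $L'$ has at most $2\sqrt L$ divisors, the total is at least
$$\sum_{e\mid L'}w(Ge)\ge\tfrac8{15}L-2\sqrt L\ge\tfrac12(L+1).$$

*Conclusion.* Let $b$ be the sum of $\min(w(13r),w(21r))$ over the $r$ used above. Then $0\le b\le13L_1<L/10$. The indices $13r$, $21r$ and $Ge$ are distinct divisors of $L$. Hence $b$ plus the sum of any subsequence is $\log_qD$ for a divisor $D$ of $q^L+1$.

By 2.3, this proves the proposition for $L/10\le\xi\le(L+1)/2$. For larger $\xi$, apply this case to $\log_q(q^L+1)-\xi$ and take the complementary divisor. ∎

## 3. The rank of $E_d$

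**3.1.** The number $q^L+1$ divides $q^n+1$ only when $n$ is an odd multiple of $L$. So Proposition 2.4 reaches only those targets which lie in a suitable part of the circle $\mathbb R/2L\mathbb Z$. The next lemma lets us adjust $L$ to the target. Write $\|\xi\|$ for the distance from $\xi$ to the nearest integer, and put $J=[\frac1{10},\frac9{10}]+2\mathbb Z$.

**Lemma 3.2.** *Let $X$ be real and let $Z$ be an integer nearest to $X/15$. Let $\ell$ be an odd prime not dividing $Z$, and suppose $3^j>\ell$. Then $X/M\in J$ for some divisor $M$ of $15\cdot3^j\ell$.*

*Proof.* We first note that if $\|\xi\|\ge1/4$, then one of $\xi,3\xi,5\xi$ lies in $J$. Indeed, either $\xi\in J$, or $\xi\equiv1+y\pmod2$ with $1/4\le y\le3/4$. In the second case, $3\xi\in J$ for $y\in[\frac{11}{30},\frac{19}{30}]$, and $5\xi\in J$ for $y\in[\frac{11}{50},\frac{19}{50}]\cup[\frac{31}{50},\frac{39}{50}]$. These intervals cover $[\frac14,\frac34]$.

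Suppose the lemma fails, and put $Y=X/15$. Then $\|Y/M\|<1/4$ for all $M\mid3^j\ell$. If both $\|\xi\|$ and $\|3\xi\|$ are less than $1/4$, then $\|3\xi\|=3\|\xi\|$. Applying this $j$ times gives
$$\|Y/3^j\|<3^{-j}/4,\qquad\|Y/(3^j\ell)\|<3^{-j}/4.$$
The first inequality shows that $3^j\mid Z$ and $|Y-Z|<1/4$. The second gives a multiple $Z'$ of $3^j\ell$ with $|Y-Z'|<\ell/4$. Then $|Z-Z'|<3^j$, so $Z=Z'$. This contradicts $\ell\nmid Z$. ∎

**Proposition 3.3.** *For every large real $x$ there are a positive integer $n$ and a divisor $d$ of $q^n+1$ such that*
$$|\log_qd-x|\le\frac1x,\qquad n\le x+\exp\!\left(O\big(\sqrt{\log x}\,\log\log x\big)\right).$$

*Proof.* Take $z=C_1\sqrt{\log x}\log\log x$, with $C_1$ so large that $\delta\le1/(2x)$ in Proposition 2.4. Put $L_0=15\cdot91\,L_1=\exp(O(z))$ and $X=x/L_0$. The integer $Z$ of Lemma 3.2 satisfies $1\le Z\le x$.

The product of the primes in $(z,z^2]$ exceeds $x$, so one of them, $\ell$, does not divide $Z$. Let $3^j$ be the least power of $3$ above $\ell$, take $M$ from Lemma 3.2, and put $L=L_0M$. Then $L$ has the form required in Proposition 2.4, $L=\exp(O(z))$, and $x/L\in J$.

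Hence there is an odd multiple $n$ of $L$ with $n-x\in[L/10,9L/10]$. Choose $D\mid q^L+1$ with $|\log_qD-(n-x)|\le\delta$, and put $d=(q^n+1)/D$. Then $|\log_qd-x|\le\delta+\log_q(1+q^{-n})\le1/x$. ∎

**3.4.** *Proof of Theorem 1.4.* We use the following results of [Ulm02, §2 and Theorem 9.2]. If $d\mid q^n+1$, then $E_d$ is nonisotrivial, satisfies BSD over $\mathbb F_q(t)$, and has $N(E_d)\le d+3$. Its rank is at least
$$\sum_{e\mid d,\ e\nmid6}\frac{\phi(e)}{o_e(q)},$$
where $o_e(q)$ is the order of $q$ modulo $e$. Since $o_e(q)\le2n$, this sum is at least $(d-6)/(2n)$.

Put $x_0=\log_qN$ and apply Proposition 3.3 with $x=x_0-3/x_0$. For large $N$ we get
$$Nq^{-5/x_0}\le d\le Nq^{-1/x_0}\le N-3,\qquad n\le x_0+y,$$
where $y=\exp(O(\sqrt{\log x_0}\log\log x_0))\ge1$. So $N(E_d)\le N$, and the rank of $E_d$ is at least
$$\frac{N(1-O(1/x_0))}{2(x_0+y)}=\frac N{2x_0}-O\!\left(\frac{Ny}{x_0^2}\right).$$
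This is the first assertion. The second follows from it and (1.1.1). ∎

## 4. Invariants of $E$

**4.1.** From now on $E$ is the curve of Theorem 1.5. Put $k=\overline{\mathbb F}_p$ and $F=k(t)$.

Suppose first that $p=2$, and write $g(t)=t+t^2+\cdots+t^{Q/2}$. The discriminant of $E$ is $g$, and $j(E)=1/g$. The reduction is good or multiplicative at all finite places. At infinity $j$ has a zero of order $Q/2$. This is not divisible by $3$, so the reduction there is additive.

**4.2.** Now let $p$ be odd, and put $e=m-1=(Q-1)/2$. Then $m\ge5$ is odd, $e$ is even, and both are prime to $p$. The curve $E$ is $2$-isogenous to
$$E':\quad y^2=x^3+\tau ax^2+\tau^2h^2x.$$
Put $f=a^2-4h^2$ and $\nu=a/(2h)$. Over $F$, the curve $E$ is the quadratic twist by $\tau h$ of the Legendre curve
$$E_\nu:\quad y^2=x(x-\nu-1)(x-\nu+1).$$
In particular $E$ is nonisotrivial.

For $p=3$ we have
$$f(u^2)=(u^Q-u-1)(u^Q-u+1)(u^Q+u-1)(u^Q+u+1).\tag{4.2.1}$$
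The four factors are separable and pairwise coprime, so $f$ is separable of degree $2Q$. For $p\ge5$ we have
$$f=4(t^Q+t^m+t)-3,\tag{4.2.2}$$
which is separable by Lemma 4.4(1) below.

**4.3.** The polynomials $a$ and $h$ are coprime. Hence the displayed equation for $E'$ has smooth or nodal reduction at every finite place where $\tau\ne0$. The remaining places are as follows.

- If $p=3$, the reduction at infinity is additive: after rescaling, the coefficient of $x^2$ has a simple zero there and the coefficient of $x$ vanishes.
- If $p\ge5$, the reduction at $t=0$ is of type $I_0^*$. At infinity it is the nodal cubic $y^2=x(x+3)^2$.

**Lemma 4.4.** *Let $p$ be odd.*

1. *The map $\nu:\mathbb P^1\to\mathbb P^1$ is separable, ramified over $\infty$, and unramified over $\pm1$.*
2. *There is no field strictly between $k(\nu)$ and $F$.*
3. *No $k$-automorphism of $F$ sends $\nu$ to $-\nu$.*
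4. *We have $\tau h\notin k(\nu)^\times F^{\times2}$.*

*Proof.* Suppose $p=3$. The poles of $\nu$ are $0$ and $\infty$, of coprime orders $m$ and $e$. Part 1 follows from $\nu^2-1=f/(4h^2)$.

For part 2, consider an intermediate field. If the two poles lie over the same place of it, then $\nu$ has a single simple pole in that field, which is therefore $k(\nu)$. Otherwise both poles are totally ramified over it, so its index in $F$ divides $\gcd(m,e)=1$.

An automorphism as in part 3 would fix both poles, so it would be $t\mapsto\zeta t$. Comparing coefficients gives $\zeta^{-m}=\zeta^{1-m}=-1$, which is impossible. For part 4, $\tau h=t^m$ has odd order at infinity, where every element of $k(\nu)^\times$ has order divisible by $e$.

Now suppose $p\ge5$. Then $\nu=(t^m+\frac12)/(t-1)^m$ has degree $m$ and a single pole. It is unramified at $t=\infty$, and
$$\nu'=-m\,\frac{t^e+\frac12}{(t-1)^{m+1}}.$$
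So its critical points, apart from the pole, are the $e$ roots of $t^e=-1/2$, each with ramification index $2$. At such a point $t^m=-t/2$ and $t^Q=t/4$, whence
$$\nu^2=\frac{t-1}{t-4}.$$
Thus $\nu^2$ takes distinct values at these points, none equal to $1$. This proves part 1. It also proves part 3, since such an automorphism would fix all $e\ge3$ critical points and so be the identity.

If part 2 failed, we could write $\nu=\nu_1\circ\nu_2$ with both degrees greater than $1$. Since $\nu$ has one pole, we may take $\nu_1$ to be a polynomial. Its degree is prime to $p$, so it has a finite critical point. All preimages of that point under $\nu_2$ are critical for $\nu$, with the same value. So there is only one, and its ramification index is at least $2\deg\nu_2>2$, a contradiction.

Finally, $\tau h$ has odd order exactly at $0$ and $1$. If part 4 failed, it would have odd order at every unramified point of the fiber of $\nu$ through $0$. There are at least $m-2\ge3$ such points. ∎

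## 5. Subfields

**Proposition 5.1.** *The curve $E$ is primitive over $\mathbb F_p(t)$.*

*Proof.* Suppose $E$ is a base change from a proper subfield $K_0$. Then $j=j(E)\in K_0$. The constant field of $K_0$ is $\mathbb F_p$, so $F_0=kK_0$ is a proper subfield of $F$.

Let $p$ be odd. By Lemma 4.4(2), $F_0(\nu)$ is $k(\nu)$ or $F$. In the first case $E$ descends over $k$ to a curve over $k(\nu)$ with the same $j$-invariant as $E_\nu$, that is, to a quadratic twist of $E_\nu$. This contradicts Lemma 4.4(4).

In the second case, recall that $k(\nu)/k(j)$ is Galois, with group $S_3$ permuting the points $\nu=\infty,1,-1$. So $F/F_0$ is Galois, and its group embeds in $S_3$ by restriction. By Lemma 4.4(1), this group fixes $\nu=\infty$. A nontrivial element therefore sends $\nu$ to $-\nu$, contradicting Lemma 4.4(3).

Now let $p=2$. The extension $F/k(j)$ is Galois, and its group consists of the translations of $t$ by the roots of $g$, which lie in $\mathbb F_Q$. The field $F_0$ corresponds to a nonzero group of roots that is stable under squaring. Since $n$ is a power of $2$, squaring acts on this $2$-group with $2$-power order. It therefore fixes a nonzero element, which must be $1$.

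Thus $t\mapsto t+1$ fixes $K_0$, and $E$ is isomorphic over $\mathbb F_2(t)$ to
$$y^2+xy=x^3+(t+1)x^2+g(t).$$
But this is the quadratic twist of $E$ by $\mathbb F_4(t)$. It is not isomorphic to $E$, because $j\neq0$. ∎

## 6. The Tate conjecture

**6.1.** We first rewrite the equations. Let $p=2$. With $\eta=y/x$, the equation of $E$ becomes
$$\eta^2+\eta=x+t+g(t)/x^2.$$
Substitute $x=z^{-Q/4}$. Modulo elements $s^2+s$ with $s\in\mathbb F_2[t,z^{\pm1}]$, we have $z^{-Q/4}\equiv1/z$ and $z^{Q/2}t^{2^i}\equiv z^{Q/2^{i+1}}t$ for $0\le i<n$. After translating $\eta$ by an element of $\mathbb F_2[t,z^{\pm1}]$, the equation is
$$\eta^2+\eta=1/z+t\,(1+g(z)).\tag{6.1.1}$$

**6.2.** Let $p$ be odd. Put $b=t$ if $p=3$ and $b=1-t$ if $p\ge5$, so that $h^2=b^{Q+1}$. The substitution $x=\tau b^Qz$, with a rescaling of $y$, turns $E'$ into
$$y^2=\tau z\Delta(z),\qquad\Delta(z)=b^Qz^2+az+b.\tag{6.2.1}$$

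The polynomial $\Delta$ is a discriminant. In a plane with coordinates $(A,B)$, consider the line of slope $z$ through a point $(u,v)$:
$$A-u=z(B-v).\tag{6.2.2}$$
Substitute this into the equation of the smooth conic $\Gamma$ below, and take the discriminant of the resulting quadratic in $B$. Here $c$ is any nonzero constant.

| | $\Gamma$ | $t$ | $v$ | discriminant |
|---|---|---|---|---|
| $p=3$ | $(A-B)^2-2(A+B)+1=0$ | $u$ | $u^Q$ | $16\big(vz^2+(1-u-v)z+u\big)=16\Delta(z)$ |
| $p\ge5$ | $c(A^2+AB+B^2)=3/4$ | $cu^2$ | $c^eu^Q$ | $3c\big(z^2+z+1-c(u-zv)^2\big)=3c\Delta(z)$ |

The second row uses $cuv=t^m$ and $cv^2=t^Q$. In both rows, $(u,v)$ lies on $\Gamma$ exactly when $f(t)=0$. For $p=3$ we set $c=1$.

**Proposition 6.3.** *BSD holds for $E$ over $\mathbb F_r(t)$, for every power $r$ of $p$.*

*Proof.* BSD is equivalent to the Tate conjecture for the associated elliptic surface ([Tat66], [Mil75]), and it is invariant under isogeny. The Tate conjecture holds for rational surfaces, passes to the image of a dominant rational map, and may be checked after a finite extension of constants ([Tat94]). It therefore suffices to embed the function field of the surface attached to $E$ or $E'$ in a rational function field over $k$ in two variables.

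For $p=2$, equation (6.1.1) is linear in $t$, so $k(z,\eta)$ is such a field.

For odd $p$, take $c=1$. Let $(A_0,B_0)$ be a generic point of $\Gamma$ and let $s$ be an independent variable. The field $\Omega=k(A_0,B_0,s)$ is rational, and $(A,B)=(A_0^Q,B_0^Q)$ lies on $\Gamma$. Define $u,z\in\Omega$ by
$$A-u=s^2(B_0-u),\qquad z=\frac{A-u}{B-u^Q}=s^2(B_0-u)^{1-Q}.$$
Then $z$ is a square in $\Omega$, and so is $\tau$. So is $\Delta(z)$, because the line (6.2.2) meets $\Gamma$ in the $\Omega$-rational point $(A,B)$. Hence (6.2.1) has a solution $y\in\Omega$. Finally, $A$, $B$ and $s$ are algebraic over $k(u,z)$, so $t$ and $z$ are algebraically independent. ∎

## 7. The $L$-function of $E$

**7.1.** For $t\in\mathbb P^1(\mathbb F_r)$, let $r+1-a_t$ be the number of $\mathbb F_r$-points on the fiber at $t$ of the minimal Weierstrass model. Put $S(r)=\sum_ta_t$. Then
$$L(E,T)=\exp\Big(\sum_{i\ge1}S(p^i)\frac{T^i}{i}\Big)$$
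is a polynomial of degree $N(E)-4$, and it is invariant under isogeny. By Proposition 6.3, the rank of $E(\mathbb F_p(t))$ is its order of vanishing at $T=1/p$.

**Proposition 7.2.** *If $p$ is odd, then*
$$L(E,T)=\frac{1-\left(\frac{-3}p\right)pT}{1-pT}\prod_{P\mid f}\big(1-(pT)^{\deg P}\big),$$
*where $P$ runs over the monic irreducible factors of $f$ in $\mathbb F_p[t]$. If $p=2$, then*
$$L(E,T)=\prod_z\big(1-(-1)^{\operatorname{Tr}(1/z)}(2T)^n\big),$$
*where $\operatorname{Tr}$ is the trace from $\mathbb F_Q$ to $\mathbb F_2$, and $z$ runs over the Galois orbits of elements of trace $1$.*

*Proof.* Let $p=2$, and let $\psi$ be the additive character of $\mathbb F_r$ given by the trace to $\mathbb F_2$. We have $a_\infty=0$. For $t\in\mathbb F_r$, equation (6.1.1) gives
$$-a_t=\sum_{z\in\mathbb F_r^\times}\psi\big(1/z+t(1+g(z))\big).$$
Summing over $t$, we get
$$-S(r)=r\sum_{z\in\mathbb F_r,\ g(z)=1}\psi(1/z).$$
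The roots of $g=1$ are the elements of $\mathbb F_Q$ of trace $1$. Each has degree exactly $n$, because $n$ is a power of $2$. The formula follows.

Now let $p$ be odd. We compute with $E'$. Let $\chi$ be the quadratic character of $\mathbb F_r$, with $\chi(0)=0$. Put $\varepsilon=\chi(-3)$ and
$$W(t)=\sum_{z\in\mathbb F_r}\chi(z\Delta(z)).$$
By 4.3 and (6.2.1), we have $a_\infty=\varepsilon$, and $-a_t=\chi(\tau)W(t)$ wherever $b\neq0$. At the zero of $b$, the value of $\tau a$ is $1$ or $9$. There $-a_t=-1$, while $\chi(\tau)W(t)=r-1$. Therefore
$$-S(r)=\sum_{t\in\mathbb F_r}\chi(\tau)W(t)-r-\varepsilon.\tag{7.2.1}$$

Fix $c\in\mathbb F_r^\times$ (with $c=1$ if $p=3$) and $u\in\mathbb F_r$, and let $D_u(z)$ be the discriminant in the table of 6.2. The line (6.2.2) contains $1+\chi(D_u(z))$ rational points of the projective conic $\Gamma$. Multiply this count by $\chi(z)$ and sum over $z$. Since $\sum\chi(z)=0$, the constant $1$ contributes nothing, and neither does $(u,v)$ if it lies on $\Gamma$.

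The conic has $1+\varepsilon$ rational points at infinity. Their slopes satisfy $z^2+z+1=0$, so they are nonzero squares. Thus
$$\sum_z\chi(zD_u(z))=1+\varepsilon+\sum_{(A,B)}\chi\big((A-u)(B-v)\big),$$
where the last sum is over the $r-\varepsilon$ affine rational points of $\Gamma$.

Write $B=c^eB_0^Q$ with $B_0\in\mathbb F_r$. Since $e$ is even and $Q$ is odd, $\chi(B-v)=\chi(B_0-u)$. The sum of $\chi((A-u)(B_0-u))$ over $u$ is $r-1$ if $A=B_0$, and is $-1$ otherwise. Hence
$$\sum_u\sum_z\chi(zD_u(z))=(r+1)\varepsilon+r\cdot\#\{A\in\mathbb F_r:(A,c^eA^Q)\in\Gamma\}.\tag{7.2.2}$$

Let $\rho(r)$ be the number of roots of $f$ in $\mathbb F_r$. For $p=3$, (7.2.2) says that
$$\sum_t\chi(\tau)W(t)=(r+1)\varepsilon+r\rho(r).$$
For $p\ge5$, the same identity results from averaging (7.2.2) over $c=1$ and one nonsquare $c$. Indeed, each $t\ne0$ is then represented twice as $cu^2$, the two terms with $u=0$ cancel, and $f(0)\ne0$.

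Together with (7.2.1), this gives $-S(r)=r(\rho(r)+\varepsilon-1)$, which is the asserted formula. ∎

## 8. The rank of $E$

**8.1.** The polynomials in Proposition 7.2 have degrees $Q/2$, $2Q-1$ and $Q$ for $p=2$, $p=3$ and $p\ge5$ respectively. This gives the conductor degrees in Theorem 1.5. All their inverse roots are $p$ times roots of unity, so by Proposition 6.3 the rank over $k(t)$ is $N(E)-4$.

**8.2.** Let $p=2$, and let $\psi=(-1)^{\operatorname{Tr}}$ on $\mathbb F_Q$. The rank over $\mathbb F_2(t)$ is
$$\frac1{4n}\sum_{z\in\mathbb F_Q^\times}(1-\psi(z))(1+\psi(1/z))=\frac1{4n}\Big(Q-1-\sum_{z\in\mathbb F_Q^\times}\psi(z+1/z)\Big).$$
By Weil's bound for Kloosterman sums, this is at least $(Q-1-2\sqrt Q)/(4n)$.

**8.3.** For odd $p$, the rank is the number of irreducible factors of $f$, diminished by $1$ unless $p\equiv1\pmod3$.

If $p=3$, the first two factors in (4.2.1) split over $\mathbb F_{Q^3}$ and the last two split over $\mathbb F_{Q^2}$. Each pair accounts for $Q$ roots of $f$. So $f$ has at least
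$$\frac Q{3n}+\frac Q{2n}=\frac{5Q}{6n}$$
irreducible factors.

If $p\ge5$, write a root of $f$ as $u^2$ and put $v=u^Q$. By (4.2.2),
$$u^2+uv+v^2=3/4.$$
Multiplying by $u-v$ shows that $u^3-\frac34u\in\mathbb F_Q$. So every root of $f$ lies in $\mathbb F_{Q^2}$ or $\mathbb F_{Q^3}$.

Write an element of $\mathbb F_{Q^2}$ as $u=u_1+u_2\sqrt\gamma$, with $u_1,u_2\in\mathbb F_Q$ and $\gamma\in\mathbb F_Q$ a nonsquare. The equation becomes $3u_1^2+\gamma u_2^2=3/4$, which has at least $Q-1$ solutions. Thus at least $(Q-1)/2$ of the $Q$ roots of $f$ lie in $\mathbb F_{Q^2}$. The number of irreducible factors is therefore at least
$$\frac{Q-1}{4n}+\frac{Q+1}{6n}=\frac{5Q-1}{12n}.$$

This proves the table in Theorem 1.5. The comparisons with $R_p(N(E))$ follow from (1.1.1). With Propositions 5.1 and 6.3, the proof of that theorem is complete. ∎

## 9. Rank bounds

**9.1.** The exponent $2-\epsilon$ in the formula for $R_q(N)$ cannot in general be replaced by a number larger than $2$. For odd primes $p$ and $n$, the isotrivial curve of [TS67, Theorem 2] has conductor degree $N=2(p^n+1)$ and rank at least $(p^n-p)/n$. For large $n$, this exceeds $N/(2\log_pN)$ by a positive constant times $N/(\log N)^2$.

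What remains between Theorem 1.4 and Brumer's error term is a factor $(\log N)^{o(1)}$. We have not been able to decide whether it is needed.

**Question 9.2.** *Is $R_q(N)=N/(2\log_qN)+O(N/(\log N)^2)$?*

**9.3.** For $p=2$, Theorem 1.5 shows that primitive curves attain the main term of (1.1.1). That argument depends on the constant field being $\mathbb F_2$. For odd $p$, the proof of Proposition 5.1 excludes descent even to a proper subfield of $\overline{\mathbb F}_p(t)$ containing $\overline{\mathbb F}_p$, but we reach only $5/6$ of the main term.

**Question 9.4.** *For odd $p$, is there a sequence of primitive curves $E$ over $\mathbb F_p(t)$ with $N(E)\to\infty$ and rank asymptotic to $N(E)/(2\log_pN(E))$?*
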